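\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{1D statistical gauge theory at high density: Exact energy functional and an anomaly-driven transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\sl Rabello's gauge theory of generalized statistics in one dimension is analyzed rigorously at high density, with the statistical parameter $\kappa$ held fixed and the gauge fields smeared over a short distance. The ground-state energy is given by an explicit functional of the density. In it the conformal anomaly of the sound mode multiplies the quantum pressure by $1-|\kappa|/3$, so that the gas is uniform for $|\kappa|\le3$ and collapses beyond this value. We also determine the sound mode, and prove that with a repulsive pair potential the density fluctuations are those of a Luttinger liquid with two unequal velocities.}
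\end{abstract}

\maketitle

The low-energy physics of a gapless one-dimensional (1D) fluid is usually that of a Luttinger liquid \cite{Hald1}, a harmonic fluid characterized by a sound velocity and a dimensionless stiffness. The ideal gas with exclusion statistics $\kappa$ \cite{Hald2} belongs to this class, with velocity $\kappa v_F$ and stiffness $1/\kappa$ \cite{WuYu}. Rabello \cite{Ra} proposed to obtain the same physics from bosons coupled to a statistical gauge field, by analogy with flux attachment in two dimensions. In a harmonic approximation he found the velocity $\kappa v_F$, a Gaussian ground state with the correlations of a logarithmic gas of exponent $2\kappa$, and a renormalization of $\kappa$ by a pair potential.

Aglietti {\it et al.} \cite{Ag} then showed that this field does not change the exchange statistics. They solved the two-body problem and found chiral solitons, whose quantum corrections were studied in \cite{GS}. Solvable 1D anyons were later obtained from a different Hamiltonian \cite{Kundu}. The original model, now called the chiral BF theory, has been realized in a condensate \cite{Fro}. Its many-body properties have been studied by mean-field and Bogoliubov expansions, which give chiral sound \cite{Ra2,Bog} and local corrections to the energy \cite{EO}. For smeared fluxes in the plane a mean-field limit has been proved, with a statistical parameter that vanishes like $1/N$ \cite{LR}. We know of no controlled treatment of the many-body ground state of the 1D theory at fixed $\kappa$.

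In this paper we give such a treatment, for every $\kappa$, at densities large compared with the inverse smearing length. We first obtain the exact energy of an arbitrary density profile, Eqs.~(\ref{E}) and (\ref{main}), with no expansion about the uniform state. It contains a nonlocal term that is absent from mean-field theory. This term produces a transition at $|\kappa|=3$, whatever the shape of the smearing, which survives the thermodynamic limit, Eqs.~(\ref{anom}) and (\ref{thermo}). We then find the sound mode, Eq.~(\ref{sound}). Finally, for the non-ideal gas, we prove the Gaussian ground-state fluctuations proposed in \cite{Ra} and correct the velocities, Eqs.~(\ref{gauss}) and (\ref{disp}).

Let us begin with the model. We put $\hbar=2m=1$ and take $N$ bosons on a ring of length $L$, with $\bar\rho=N/L$ and $v_F=2\pi\bar\rho$. The Lagrangian of \cite{Ra} leads to the square of a $\delta$ function and has to be regularized. We therefore average the gauge fields with a smooth, even probability density $\eta$ of compact support:
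\begin{equation}
{\cal L}=i\Psi^*(\partial_t+i\,\eta*\phi)\Psi+\bar\rho\phi
-\bigl|\bigl(\partial_x-i\,\eta*(\partial_x\xi-\tfrac12\chi)\bigr)\Psi\bigr|^2
-\frac{1}{2\pi\kappa}\chi(\partial_t\xi+\phi).
\end{equation}
The action is invariant under $\Psi\to\Psi e^{i\eta*\Lambda}$, $\xi\to\xi+\Lambda$, $\phi\to\phi-\partial_t\Lambda$. The Gauss law is $\chi=-2\pi\kappa(\eta*|\Psi|^2-\bar\rho)$, and $\xi$ can be absorbed in the phase of $\Psi$. With the operator ordering of \cite{Ra}, the $N$-body Hamiltonian is
\begin{equation}
\label{H}
H=\sum_{a=1}^N\Pi_a^2,\qquad
\Pi_a=-i\partial_a-g\bigl[(h*\rho)(x_a)-\bar\rho\bigr],\qquad
g=\pi\kappa,\quad h=\eta*\eta,
\end{equation}
where $\rho=\sum_a\delta_{x_a}$. For $h\to\delta$ this is Rabello's Schr\"odinger operator, up to a constant vector potential. The kernel $h$ is supported in an interval $[-\ell,\ell]$, and its transform $\hat h(k)=\int he^{-ikx}dx$ satisfies $0\le\hat h\le1=\hat h(0)$. A reflection reverses $\kappa$, so we take $\kappa>0$.

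We shall also use a box of length $R$ with hard walls, regarded as part of a ring with $L>R+\ell$. In a box any one-body vector potential is a pure gauge. Unless otherwise stated, $N\to\infty$ at fixed $\kappa$, $h$ and $L$, and $C$ denotes constants independent of $N$. For a measure such as $\rho$ we write $\rho(f)=\int f\,d\rho$.

The obstruction found in \cite{Ag} is that the vector potential in (\ref{H}) has a curvature, $[\Pi_a,\Pi_b]=2igh'(x_a-x_b)$. We describe its effect through the currents \cite{DS}
\begin{equation}
\tilde J_f=\sum_af(x_a)\Pi_a,\qquad J_f=\tilde J_f-\tfrac i2\rho(f').
\end{equation}
For real $f$ the operator $J_f$ is symmetric, and direct computation gives
\begin{align}
[J_{f_1},\rho(f_2)]&=-i\rho(f_1f_2'),\label{c1}\\
[J_{f_1},J_{f_2}]&=-iJ_{f_1f_2'-f_2f_1'}+2ig\,\rho\bigl(f_1\,h'*(f_2\rho)\bigr).\label{c2}
\end{align}
The Schwarz inequality gives $|\langle J_f\rangle|\le C\sqrt{N\langle H\rangle}$ in any normalized state.

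We can now state the first result. For a probability measure $n$, let $K_nf=h'*(fn)$, a real antisymmetric trace-class operator on $L^2(n)$. If $n=u^2dx$, with $u\ge0$ in the Sobolev space $H^1$, define
\begin{equation}
\label{E}
{\cal E}[n]=I[n]+gT[n],\qquad I[n]=\int u'^2dx,\qquad T[n]=\tr|K_n|.
\end{equation}
For all other $n$ put $I={\cal E}=\infty$. The first term is the quantum pressure. The second is the zero-point energy of the lowest Landau level of the many-body curvature. Let $E_N$ be the lowest eigenvalue of $H+\rho(U)$, with $U$ a continuous external potential, on the ring or in a box. We shall prove that
\begin{equation}
\label{main}
\lim_{N\to\infty}\frac{E_N}{N}=\min_n\bigl\{{\cal E}[n]+n(U)\bigr\},
\end{equation}
where in a box $n$ is supported between the walls. Moreover, in any ground state, $\rho/N$ lies in any given weak neighborhood of the set of minimizers with probability tending to one.

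To bound the energy from below we use finitely many currents. Let $f_j$ be a basis of the real trigonometric polynomials of degree at most $m$, orthonormal for $(f,\tilde f)_m=n(f\tilde f)+m^{-1}\int f\tilde f\,dx$. With ${\cal K}_{ij}=n(f_iK_nf_j)$, put
\begin{equation}
{\cal E}_m[n]=\tfrac14\sum_jn(f_j')^2+g\tr|{\cal K}|.
\end{equation}
This is independent of the basis and weakly continuous in $n$, and it increases to ${\cal E}[n]$ as $m\to\infty$. Indeed, the first term is $\frac14\sup_fn(f')^2/(f,f)_m$, which increases to the dual expression $\frac14\sup_fn(f')^2/n(f^2)$ for $I[n]$. The second is $g\tr|P_m^{1/2}K_nP_m^{1/2}|$, where $P_m=\sum_j|f_j\rangle\langle f_j|$ on $L^2(n)$. Since $\langle v,P_mv\rangle=\sup_f[2n(vf)-(f,f)_m]$, the operators $P_m$ increase strongly to the identity, and this term increases to $gT[n]$.

Fix $m$, $\epsilon>0$ and a measure $n_0$. Choose the basis belonging to $n_0$ so that ${\cal K}$ consists of antisymmetric $2\times2$ blocks and zeros. The matrix $n_0(f_if_j)$ is strictly smaller than the identity, so the same is true in a neighborhood of $n_0$. Let $\psi$ be normalized and supported on configurations with $\rho/N$ in this neighborhood. Bessel's inequality and (\ref{c1}) give
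\begin{equation}
N\langle H\rangle\ge\sum_j\|\tilde J_{f_j}\psi\|^2
=\sum_j\Bigl(\|J_{f_j}\psi\|^2+\tfrac14\langle\rho(f_j')^2\rangle+\tfrac12\langle\rho(f_jf_j'')\rangle\Bigr).
\end{equation}
For each block we use $\|J_{f_i}\psi\|^2+\|J_{f_j}\psi\|^2\ge|\langle[J_{f_i},J_{f_j}]\rangle|$ and (\ref{c2}). If the neighborhood is small enough, the result is
\[
N\langle H\rangle\ge N^2({\cal E}_m[n_0]-\epsilon)-CN-C\sqrt{N\langle H\rangle},
\]
and hence $\langle H\rangle\ge N({\cal E}_m[n_0]-\epsilon)-C$.

The space of probability measures is compact. We may therefore cover it by finitely many such neighborhoods, on each of which ${\cal E}_m$ varies by less than $\epsilon$. Take a subordinate partition $\sum_\alpha\vartheta_\alpha^2=1$, with $\vartheta_\alpha$ smooth functions of finitely many Fourier coefficients of $\rho/N$. The localization formula \cite{CFKS}
\begin{equation}
\label{IMS}
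H=\sum_\alpha\vartheta_\alpha H\vartheta_\alpha-\sum_{\alpha,a}(\partial_a\vartheta_\alpha)^2
\end{equation}
has an error term $O(1/N)$, and so
\begin{equation}
\label{low}
H\ge N\bigl({\cal E}_m[\rho/N]-2\epsilon\bigr)-C.
\end{equation}
On a compact set, the minima of an increasing sequence of continuous functions converge to the minimum of their limit. This proves the lower bound in (\ref{main}). Applied to the complement of a neighborhood of the minimizers, it also proves the statement about $\rho/N$, once we have the matching upper bound.

For the upper bound it is enough to treat a smooth $u$ that is positive on the ring or, in a box, positive inside and linear near the walls. Such functions are dense among the admissible ones, and ${\cal E}$ is continuous in the $H^1$ norm. Let $e_j$ be real orthonormal eigenfunctions of $|K_n|$ with eigenvalues $\lambda_j>0$. The functions $K_ne_j/\lambda_j$ form another such family. Because $h$ is smooth, $\lambda_j$ decreases faster than any power of $j$, and the $j$th member of either family has $C^s$ norm at most $C_s/\lambda_j$ for every $s$.

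We improve this bound by interpolation, taking all norms on the support of $n$. For $s$ large we have $\|f\|_{C^2}\le C\|f\|_{L^2}^{11/12}\|f\|_{C^s}^{1/12}$. We also have $\|f\|_{L^2}\le C\|f\|_{L^2(n)}^{1/3}\|f\|_\infty^{2/3}$, because $n$ vanishes at most quadratically at the walls. Together these give
\begin{equation}
\label{reg}
\|e_j\|_{C^2}+\|K_ne_j/\lambda_j\|_{C^2}\le C\lambda_j^{-1/4}.
\end{equation}

Let $F_j$ be a primitive of $e_j$ vanishing at a fixed point of the support. It is periodic because $e_j$ lies in the range of $K_n$. Let $\rho^0$ be the density of a reference configuration of $N$ points, to be chosen below. Our trial state is, up to normalization,
\begin{equation}
\label{trial}
\psi=e^{-gQ/2}\prod_au(x_a)e^{i\sigma(x_a)},\qquad
Q=\sum_j\lambda_jq_j^2,\qquad q_j=\rho(F_j)-\rho^0(F_j),
\end{equation}
with $\sigma'=g(h*\rho^0-\bar\rho)$. Put $G=\sum_j\lambda_jq_je_j$ and $A=h*(\rho-\rho^0)$. An integration by parts gives
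\begin{equation}
\label{trialE}
\langle H\rangle=\bigl\langle\rho(-u''/u)+g^2\rho(G^2)+g^2\rho(A^2)\bigr\rangle.
\end{equation}
Let $\Theta$ be a primitive of $\rho-\rho^0$, chosen in a box to vanish near the walls. Then $q_j=-\int e_j\Theta\,dx$ and $A=K_n(\Theta/n)=-\sum_jq_jK_ne_j$. Using (\ref{reg}), we obtain
\begin{equation}
\label{AG}
n(A^2)=n(G^2),\qquad \|A\|_{C^2}+\|G\|_{C^2}\le C\sqrt Q.
\end{equation}

We choose $\rho^0$ so that the norm of (\ref{trial}) is not too small. Let $r=\lceil N^{1/30}\rceil$. The numbers $\sqrt{\lambda_j}\rho(F_j)$, $j\le r$, range over a cube of side $CN$, which we divide into cubes of side $r^{-1/2}$. For independent particles with law $n$, one of the small cubes has probability at least $(CN\sqrt r)^{-r}$. We take $\rho^0$ in it, with no point on a wall. On that cube $Q\le1+CN^2\sum_{j>r}\lambda_j^{1/2}\le2$ for large $N$, so that
\begin{equation}
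\label{Z}
\int e^{-gQ}\prod_an(dx_a)\ge e^{-N^{1/20}}.
\end{equation}
For independent particles, $\Delta=\sup_x|\int_0^xd(\rho-Nn)|$ exceeds $t$ with probability at most $2e^{-2t^2/N}$ \cite{Massart}. It follows from (\ref{Z}) that in the state $\psi$
\begin{equation}
\label{good}
Q\le N^{1/10},\qquad \Delta\le N^{3/5},
\end{equation}
except with a probability smaller than any power of $N$. All our observables are polynomially bounded, so the exceptional set may be ignored. Since $|\rho(f)-Nn(f)|\le\Delta\int|f'|dx$, we can replace $\rho$ by $Nn$ in each term of (\ref{trialE}) at a cost $o(N)$. By (\ref{AG}),
\begin{equation}
\label{almost}
\langle H\rangle=NI[n]+2g^2\langle\rho(G^2)\rangle+o(N).
\end{equation}

The last average is fixed by an integration by parts familiar from logarithmic gases \cite{Joh}. On the ring put $\theta=1$. In a box let $\theta$ be a smooth cutoff that vanishes within $\delta=N^{-1/8}$ of the walls and equals one beyond $2\delta$. The integral of $\sum_a\partial_a[\theta(x_a)G(x_a)|\psi|^2]$ is zero, and this reads
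\begin{equation}
\label{loop}
2g\langle\rho(\theta G^2)\rangle
=\Bigl\langle\rho\Bigl(\theta\sum_j\lambda_je_j^2\Bigr)\Bigr\rangle
+\bigl\langle\rho\bigl((n\theta G)'/n\bigr)\bigr\rangle.
\end{equation}
The first term on the right is at most $NT[n]+o(N)$. The function in the second has zero mean under $n$ and total variation at most $C\sqrt Q/\delta$, so by (\ref{good}) it contributes $o(N)$. Also $\rho((1-\theta)G^2)\le CQ(N\delta+\Delta)=o(N)$. Thus (\ref{almost}) is at most $N{\cal E}[n]+o(N)$. The external potential adds $Nn(U)+o(N)$, which completes the proof of (\ref{main}).

We next ask when the uniform gas minimizes ${\cal E}$. For it $I=0$ and $T=T_0=L^{-1}\sum_k|k|\hat h(k)$, with $k\in(2\pi/L)\mathbb Z$. Put $Y=\int dx/n$. We claim that every profile with $I<\infty$ obeys
\begin{equation}
\label{anom}
{\cal E}[n]-gT_0\ge\Bigl(1-\frac\kappa3\Bigr)I[n]+\frac{\pi^2\kappa}{3}\Bigl(\frac1{L^2}-\frac1Y\Bigr).
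\end{equation}
We also claim that for smooth $u$ this becomes an equality as $\ell\to0$, with $h$ rescaled at fixed shape. The correction to $I$ is the conformal anomaly of one chiral boson with velocity proportional to $n(x)$. For a free field that anomaly is Flanagan's optimal energy inequality \cite{Flan}, and we borrow his change of coordinate. The additional point is that the bound holds with the same constant for every smearing.

Let $u$ first be smooth and positive. Put $p=-i\partial_x$ and $D=p\,\hat h(p)$, and let subscripts $\pm$ denote positive and negative parts. Then $T[n]=\tr|uDu|$ and $T_0=\tr(u|D|u)$. The variational formula for the trace norm, in the form used for state discrimination \cite{Hel}, gives
\begin{equation}
\label{Gam}
T_0-T[n]=\min_{0\le P\le1}\Gamma_h(P),\qquad
\Gamma_h(P)=2\tr[(1-P)uD_+u]+2\tr[PuD_-u].
\end{equation}
Expanded in plane waves, $\Gamma_h$ is a sum of nonnegative terms with coefficients $|k|\hat h(k)$. Hence $\Gamma_h\le\Gamma_\delta$, where $\Gamma_\delta$ is the same sum with $\hat h=1$.

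To minimize $\Gamma_\delta$, put $y(x)=\int_0^xdx'/n(x')$. The operator $\tilde p=upu$ has eigenfunctions $(Yn)^{-1/2}e^{2\pi ijy/Y}$ with eigenvalues $2\pi j/Y$. Let $X=u|p|u-|\tilde p|$, so that $up_\pm u=\tilde p_\pm+X/2$. Summing the two Fourier series gives
\begin{equation}
X(x_1,x_2)=\frac{\pi}{u_1u_2Y^2\sin^2[\pi(y_1-y_2)/Y]}-\frac{\pi u_1u_2}{L^2\sin^2[\pi(x_1-x_2)/L]},
\end{equation}
where $u_i=u(x_i)$ and $y_i=y(x_i)$. Each pole is the average of its $\pm i0$ boundary values. The poles cancel and the kernel is smooth. Its diagonal value involves the Schwarzian derivative $\{y,x\}=-2u''/u$:
\begin{equation}
X(x,x)=\frac{n}{6\pi}\{y,x\}+\frac{\pi}{3nY^2}-\frac{\pi n}{3L^2},\qquad
\tr X=\frac{I[n]}{3\pi}+\frac{\pi}{3Y}-\frac{\pi}{3L^2}.
\end{equation}
Now $\Gamma_\delta(P)=2\tr[(1-P)\tilde p_+]+2\tr[P\tilde p_-]+\tr X$. Its minimum is $\tr X$, attained at the positive spectral projection of $\tilde p$. Thus $T_0-T\le\tr X$, which is (\ref{anom}). As $\ell\to0$, let $P$ be a weak limit point of the minimizers in (\ref{Gam}). Fatou's lemma gives $\liminf(T_0-T)\ge\Gamma_\delta(P)\ge\tr X$, which proves the asymptotic equality.

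The inequality extends to all $u\in H^1$ by approximation, with $Y=\infty$ if $u$ has a zero. To extend the asymptotic equality, note that $T[n+\epsilon]\ge T[n]+T[\epsilon]$ for a constant $\epsilon>0$. This follows by conjugating with the isometry $f\mapsto(\sqrt n\,f,\sqrt\epsilon\,f)/\sqrt{n+\epsilon}$ and discarding the off-diagonal blocks, which cannot increase the trace norm. Therefore $T_0-T[n]\ge(1+\epsilon L)T_0-T[n+\epsilon]$. We apply the result for positive profiles to the right side, by homogeneity, and let $\epsilon\to0$ after $\ell\to0$.

By the Schwarz inequality $Y\ge L^2$, with equality only for uniform $n$. So (\ref{anom}) shows that for $\kappa\le3$ the uniform profile is the only minimizer on the ring. For $\kappa>3$, a profile with large $I$ makes the right side negative, and the uniform profile is not a minimizer once $\ell/L$ is small enough.

The same threshold governs the infinite line. For a profile of compact support, ${\cal E}[n]$ does not depend on $L$ when $L$ is large. The trapezoidal rule gives $|gT_0-e_0|\le C/L^2$, uniformly in $\ell$, where
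\begin{equation}
e_0=\frac\kappa2\int_{-\infty}^\infty|k|\hat h(k)\,dk.
\end{equation}
Letting $L\to\infty$ we find
\begin{equation}
\label{line}
{\cal E}[n]\ge e_0+(1-\kappa/3)I[n],
\end{equation}
again with equality as $\ell\to0$ for smooth $u$. In a box of length $R$, with $U=0$, it follows that
\begin{equation}
\lim_{\ell\to0}\lim_{N\to\infty}\Bigl(\frac{E_N}N-e_0\Bigr)=
\begin{cases}(1-\kappa/3)\,\pi^2/R^2,&\kappa\le3,\\ -\infty,&\kappa>3.\end{cases}
\end{equation}
Below the threshold the confinement energy is thus that of free bosons of mass $m/(1-\kappa/3)$.

Now keep $\ell$ fixed, and let $e_\infty$ be the infimum of ${\cal E}$ over profiles of compact support. Both ${\cal E}$ and $e_0$ scale as an inverse length squared, so dilating $n$ is equivalent to shrinking $\ell$. Hence (\ref{line}) and its asymptotic equality give $e_\infty=e_0$ for $\kappa\le3$ and $e_\infty<e_0$ for $\kappa>3$. This infimum is the energy per particle when the thermodynamic limit is taken first. For a box of length $N/\bar\rho$,
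\begin{equation}
\label{thermo}
\lim_{\bar\rho\to\infty}\ \lim_{N\to\infty}\frac{E_N}N=e_\infty
\quad\begin{cases}=e_0,&\kappa\le3,\\ <e_0,&\kappa>3,\end{cases}
\end{equation}
where the inner limit may be read as either the upper or the lower limit.

For the upper bound in (\ref{thermo}), share the particles evenly among boxes of length $R$ separated by gaps $\ell$. These boxes do not interact, and (\ref{main}) applies to each as $\bar\rho\to\infty$. For the lower bound, take a partition $\sum_j\theta_j^2=1$ of the line, with supports of length $R$ and $\sum_j\theta_j'^2\le C/R^2$. Apply (\ref{IMS}) with the functions $\prod_a\theta_{j_a}(x_a)$, at a cost $CN/R^2$. In each term consider the $N_j$ particles with label $j$, holding the others fixed. The others only produce a one-body vector potential, which is a pure gauge in the $j$th interval. By (\ref{main}), the $N_j$ particles then have energy at least $(e_\infty-\epsilon)N_j-C_{\epsilon,R}$. Summing over $j$ gives
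\[
E_N/N\ge e_\infty-\epsilon-C/R^2-C'_{\epsilon,R}/\bar\rho .
\]
Letting $\bar\rho\to\infty$, and then $R\to\infty$ and $\epsilon\to0$, proves (\ref{thermo}).

The energy is therefore exactly linear in $\kappa$ up to $\kappa=3$, and is not analytic there. For $\kappa>3$, (\ref{line}) forces nearly optimal profiles to have $I$ at least of order $\ell^{-2}$, so the density varies on the scale of the smearing. Note also that the energy per particle saturates, whereas in the ideal exclusion gas it equals $\pi^2\kappa^2\bar\rho^2/3$.

We turn to the collective modes, on the ring with $U=0$ and $\kappa\le3$. Write $\rho_k$ and $J_k$ for the density and current with $f=e^{-ikx}$, so that
\begin{equation}
\label{cont}
[H,\rho_{-k}]=2kJ_{-k},\qquad [J_k,\rho_q]=-q\rho_{k+q}.
\end{equation}
Let $\psi$ be a ground state. Let $S_k(d\omega)$ be the spectral measure of $H-E_N$ in the state $\rho_{-k}\psi$, which is the dynamic structure factor at momentum $k$. Fix $k<0$ with $\hat h(k)>0$. We shall show that, for every $\epsilon>0$,
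\begin{equation}
\label{sound}
S_k\bigl(\{|\omega/\Omega-1|<\epsilon\}\bigr)\longrightarrow\frac{L|k|}{2\pi\kappa\hat h(k)},
\qquad \Omega=2\kappa v_F|k|\hat h(k),
\end{equation}
and that this peak exhausts the $f$-sum rule for $k$ and $-k$ together.

The proof uses three sum rules, in the manner of \cite{Feyn}. We know that $\langle H\rangle=O(N)$ and that $\rho/N$ tends in probability to the uniform measure. Then (\ref{c2}) gives
\begin{equation}
\label{JJ}
\langle[J_k,J_{-k}]\rangle=-2g\bar\rho Nk\hat h(k)+o(N^2).
\end{equation}
With $M_s=\int\omega^s[S_k-(-1)^sS_{-k}](d\omega)$, Eqs.~(\ref{cont}) and (\ref{JJ}) yield
\begin{gather}
M_1=2Nk^2,\qquad M_2=4k^2\langle[J_k,J_{-k}]\rangle=2Nk^2\Omega+o(N^2),\\
M_3=4k^2\sum_{f=\cos kx,\,\sin kx}\langle[J_f,[H,J_f]]\rangle.
\end{gather}
To evaluate $M_3$ put
\[
Z_a=[\Pi_a,J_f]=2ig\,[h'*(f\rho)](x_a)-if'(x_a)\Pi_a-\tfrac12f''(x_a).
\]
The double commutator has expectation $2\sum_a(\|Z_a\psi\|^2+{\rm Re}\langle\Pi_a\psi,[J_f,Z_a]\psi\rangle)$. The operator $[J_f,Z_a]$ is a bounded multiple of $\Pi_a$ plus a function of size $O(N)$. Since $\sum_a\|\Pi_a\psi\|^2=O(N)$, all contributions are $O(N^2)$ except the square of the first term of $Z_a$. For a uniform limiting density that term gives $M_3=32g^2N\bar\rho^2k^4\hat h^2+o(N^3)=2Nk^2\Omega^2+o(N^3)$. Consequently
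\begin{equation}
\int\omega(\omega-\Omega)^2S_k(d\omega)+\int\omega(\omega+\Omega)^2S_{-k}(d\omega)
=M_3-2\Omega M_2+\Omega^2M_1=o(N^3).
\end{equation}
Both integrands are nonnegative and $\Omega$ is of order $N$. All but $o(N)$ of $M_1$ therefore comes from $S_k$ near $\omega=\Omega$, and the weight there is asymptotically $M_1/\Omega$. This is (\ref{sound}). For $|k|\ell\ll1$ the weight agrees with Rabello's Gaussian state, but the sound travels in one direction only and at twice his velocity.

Finally we consider the non-ideal gas on the ring, for any $\kappa>0$. The renormalization of $\kappa$ in \cite{Ra} depends on the ratio of the pair potential to the density, so we keep that ratio fixed and add to $H$
\begin{equation}
W=\frac1{2L}\sum_{k\ne0}\hat V(k)|\rho_k|^2,\qquad
\hat V(k)=2\pi^2\bar\rho\,w(k),\qquad
\kappa_k=\sqrt{\kappa^2\hat h(k)^2+w(k)}.
\end{equation}
Here $w$ is even, strictly positive and rapidly decreasing, and it may be arbitrarily small. Let $E$ be the lowest eigenvalue of $H+W$ and $\psi$ any ground state. We shall prove that $E=v_F\sum_{k>0}k\kappa_k+o(N)$, and that the $\rho_k$ with $k>0$ converge in law to independent centered complex Gaussians, with
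\begin{equation}
\label{gauss}
\langle|\rho_k|^2\rangle\longrightarrow\frac{L|k|}{2\pi\kappa_k}.
\end{equation}
We shall also prove that, for each $k\ne0$,
\begin{equation}
\label{disp}
\|(H+W-E-\omega_k)\rho_{-k}\psi\|=o(N),\qquad
\omega_k=v_F\bigl(|k|\kappa_k-\kappa k\hat h(k)\bigr).
\end{equation}

For the upper bound on $E$, take the trial state $e^{-\pi Q/2}$, now with
\[
Q=\frac1L\sum_{k\ne0}\frac{\kappa_k}{|k|}|\rho_k|^2,\qquad
G=\frac iL\sum_{k\ne0}\sgn(k)\kappa_k\rho_ke^{ikx},\qquad A=h*\rho-\bar\rho .
\]
Its energy is $\langle\pi^2\rho(G^2)+g^2\rho(A^2)+W\rangle$. The second relation in (\ref{AG}) still holds, and the first is replaced by $\bar\rho\int(\pi^2G^2-g^2A^2)dx=W$.

The analog of (\ref{Z}) needs a new argument, since the center of the Gaussian is now prescribed. Let $r=\lceil N^{1/50}\rceil$, and split the particles into $r+1$ equal groups, with at most $r$ left over. For one group of independent uniform particles, the division into cubes gives an event of probability at least $(CN^2)^{-2r}$ on which its first $r$ Fourier coefficients are fixed to within $1/N$. Impose this event, rotated by $jL/(r+1)$, on the $j$th group. The first $r$ coefficients then cancel between the groups up to $r+1$, so that $Q\le Cr^2$. The total probability is at least $e^{-Cr^2\log N}$. This gives (\ref{Z}), with $\pi$ in place of $g$, and hence (\ref{good}).

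As before, the trial energy is then $2\pi^2\langle\rho(G^2)\rangle+o(N)$. The analog of (\ref{loop}) is $2\pi\langle\rho(G^2)\rangle=\bar\rho\sum_k|k|\kappa_k+\langle\rho(G')\rangle$, and its last term is $o(N)$. Thus $E\le v_F\sum_{k>0}k\kappa_k+o(N)$.

For the lower bound, note that in the ground state $\langle W\rangle\le E=O(N)$. Hence $\langle|\rho_q|^2\rangle=O(1)$ for each $q\ne0$, and (\ref{JJ}) holds again. The eigenvalue equation and $\sum_a\partial_a^2|\rho_q|^2\le2q^2N$ give
\begin{equation}
\label{weighted}
\int|\rho_q|^2\sum_a|\Pi_a\psi|^2\le E\langle|\rho_q|^2\rangle+q^2N=O(N).
\end{equation}
Fix a cutoff $k_0$. The vectors $(e^{-ikx_a})_a$ with $0<|k|\le k_0$ have a Gram matrix of norm at most $N+\sum_{0<|q|\le2k_0}|\rho_q|$. Bessel's inequality, (\ref{weighted}) and $\tilde J_k=J_k+\frac k2\rho_k$ then give $\sum_{0<|k|\le k_0}\|J_k\psi\|^2\le N\langle H\rangle+O(N)$. Adding $W$, we have
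\begin{equation}
\label{low2}
E\ge\frac2N\sum_{0<k\le k_0}\bigl\langle\tfrac12\{J_k,J_{-k}\}+\pi^2\bar\rho^2w(k)|\rho_k|^2\bigr\rangle-O(1).
\end{equation}

Define $B_k=J_k+\pi\bar\rho[\kappa\hat h(k)+\sgn(k)\kappa_k]\rho_k$ and $c_\pm=\pi\bar\rho[\kappa_k\pm\kappa\hat h(k)]>0$. By (\ref{cont}), the operator in the brackets of (\ref{low2}) equals
\begin{equation}
\frac{c_-B_k^\dagger B_k+c_+B_{-k}^\dagger B_{-k}+2kNc_+c_--\frac12(c_+-c_-)[J_k,J_{-k}]}{c_++c_-}.
\end{equation}
By (\ref{JJ}), the last two terms contribute $\pi\bar\rho Nk\kappa_k+o(N^2)$ to its expectation. We compare with the upper bound and let $k_0\to\infty$ after $N\to\infty$. This gives the stated value of $E$ and also
\begin{equation}
\label{ann}
\|B_k\psi\|=o(N)\qquad\text{for every }k\ne0.
\end{equation}
Since $(H+W-E)\rho_{-k}\psi=2kJ_{-k}\psi=\omega_k\rho_{-k}\psi+2kB_{-k}\psi$, Eq.~(\ref{disp}) follows.

It remains to identify the law of the fluctuations. Let ${\cal X}=\sum_{k\ne0}f_k\rho_k$ be a finite sum with $f_{-k}=f_k^*$. Then ${\cal X}=b+b^\dagger$, where $b=\sum_kf_k\sgn(k)B_k/(v_F\kappa_k)$, and $\|b\psi\|\to0$ by (\ref{ann}). By (\ref{cont}), $[b,{\cal X}]$ is a function of the positions, and it converges in mean square to $s^2=\sum_k|f_k|^2L|k|/(2\pi\kappa_k)$. Hence $\langle{\cal X}^2\rangle\to s^2$ and, uniformly for bounded $t$,
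\begin{equation}
\frac d{dt}\langle e^{it{\cal X}}\rangle=i\langle[b,e^{it{\cal X}}]\rangle+o(1)
=-ts^2\langle e^{it{\cal X}}\rangle+o(1).
\end{equation}
Therefore $\langle e^{it{\cal X}}\rangle\to e^{-t^2s^2/2}$, which proves the Gaussian law and (\ref{gauss}).

At long wavelengths (\ref{gauss}) describes a logarithmic gas of exponent $2\kappa_0$, where $\kappa_0=\sqrt{\kappa^2+w(0)}$ is the renormalized parameter of \cite{Ra}. The two velocities are $(\kappa_0\pm\kappa)v_F$, of the kind predicted by Bogoliubov theory \cite{Bog}, and only their mean is the exclusion-gas value $\kappa_0v_F$. The splitting comes from the term that mixes the phase gradient with the density, which was omitted from the harmonic Hamiltonian of \cite{Ra}.

To conclude, we have determined the leading high-density behavior of the smeared statistical gauge theory at every fixed $\kappa$. Its energy is the functional (\ref{E}), in which the anomaly of the sound mode opposes the quantum pressure and overcomes it at $|\kappa|=3$. The correspondence with exclusion statistics holds for the density fluctuations of the repulsive gas, but not for the equation of state or the individual velocities. In all these results the density becomes large before the smearing is removed. The opposite order is a different problem, whose two-body solution describes impenetrable particles \cite{Ag}. Without a pair potential we have found the weight of the sound peak but not the spectral weight at much lower frequencies, so the full static structure factor in that case remains open.

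\end{document}
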